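# Transitions of optical multi-peak solitons to arbitrary waveforms in an erbium-doped fiber system with higher-order effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider solitons on a plane-wave background in the coupled Hirota and Maxwell–Bloch (H-MB) model of an erbium-doped fiber. Multi-peak solitons of this model are known to become anti-dark solitons or periodic waves when the higher-order coefficient is tuned, and simulations have suggested that they are stable. We prove that, with the fiber parameters fixed, an arbitrarily small perturbation converts any solitary wave on the background into any prescribed waveform, on any bounded time window and to any accuracy. Moreover, one arbitrarily small perturbation produces a global smooth solution that approaches every smooth waveform locally, again and again, so its peak intensity is unbounded. The results also hold for multi-breathers and in every nontrivial degenerate case, including the one without modulation instability. For the focusing nonlinear Schrödinger equation, a Baire-generic $H^1$ perturbation of the plane wave has unbounded amplitude.

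## I. INTRODUCTION

A pulse in an erbium-doped fiber experiences both the dispersion and Kerr response of the glass and the resonant response of the dopant. Solitons sustained by these effects have been observed [1]. For ultrashort pulses, third-order dispersion and self-steepening must be included, which leads to the integrable Hirota–Maxwell–Bloch (H-MB) model [2].

On a plane-wave background, such models support breathers, rogue waves and rigidly traveling pulses with many peaks [3–6]. Ren et al. [7] described how the higher-order terms of the H-MB model change the velocity of these multi-peak solitons and turn them into anti-dark solitons or periodic waves. From a split-step simulation they concluded that the solitons are stable.

Rigorous stability results are available for reductions of the model. Instability of breathers of the nonlinear Schrödinger (NLS) equation is treated in Refs. [8,9]. Recently Ling et al. [10] studied the Hirota equation at the carrier frequency where modulation instability (MI) disappears. They proved that its rational W-shaped soliton is spectrally stable but orbitally unstable: arbitrarily close solutions move a fixed positive distance away from the soliton family.

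A related line of work began with the superregular breathers of Zakharov and Gelash [11]. These are pairs of breathers that nearly cancel and later separate. They also exist in higher-order models, where their velocity difference has been linked to the MI growth rate [12]. Gelash [13] synchronized several pairs to form rogue waves. These works leave open which waveforms a small perturbation can produce, and whether the amplitude of a single perturbed solution must stay bounded.

In this paper we show that every waveform can be produced and that the amplitude need not stay bounded. We first prove that the known Darboux solutions include all solitary waves on the background (Theorem 1). We then show that Darboux transformations with eigenvalues in an arbitrarily short arc can approximate any profile (Proposition 1). This is the main new ingredient. Combining it with the pairing and synchronization ideas of Refs. [11,13] gives our main result, Theorem 2.

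## II. THE H-MB SYSTEM AND ITS EXACT SOLUTIONS ON A PLANE WAVE

The field $E$, polarization $P$ and inversion $\eta$ obey

$$
\begin{aligned}
E_z&=i\alpha(E_{tt}+2|E|^2E)+\beta(E_{ttt}+6|E|^2E_t)+2P,\\
P_t&=2i\omega P+2E\eta,\qquad \eta_t=-(EP^*+PE^*),
\end{aligned}\tag{1}
$$

with real $\alpha,\beta,\omega$. The background is

$$
E_1=ae^{i\theta},\qquad P_1=ikE_1,\qquad \eta_1=k(\omega-q/2),\tag{2}
$$

where $k,q$ are real, $\theta=qt+\nu z$ and $\nu=2k-q^2(\alpha+\beta q)+2a^2(\alpha+3\beta q)$. The factor 2 multiplying $E\eta$ is missing in Ref. [7], but it is needed for (2) to be a solution. Throughout we assume only that

$$
a>0,\qquad(\alpha,\beta,k)\ne(0,0,0).\tag{3}
$$

If $\alpha=\beta=k=0$, the dynamics on this background is simply $E_z=0$.

System (1) is the compatibility condition of $\Psi_t=U\Psi$ and $\Psi_z=V\Psi$, where

$$
U=-i\lambda\sigma_3+Q,\qquad Q=\begin{pmatrix}0&E\\-E^*&0\end{pmatrix},\qquad \rho=\begin{pmatrix}\eta&-P\\-P^*&-\eta\end{pmatrix},
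$$

$$
V=(\alpha-2\beta\lambda)\left[2\lambda U+i\sigma_3(Q_t-Q^2)\right]+\beta\left(Q_{tt}-2Q^3+[Q,Q_t]\right)+\frac{i\rho}{\lambda+\omega}.
$$

We remove the carrier by writing $(E,P)=e^{i\theta}(u,p)$ and $\Psi=e^{i\theta\sigma_3/2}\psi$, and keep the names $U,V,Q,\rho$ for the transformed matrices. Then $U=-i\mu\sigma_3+Q$ with $\mu=\lambda+q/2$ and $Q_{12}=u$. We write $\mathbf u=(u,p,\eta)$. The phase rotation $R_\varphi\mathbf u=(e^{i\varphi}u,e^{i\varphi}p,\eta)$ is a symmetry.

On the background, $U$ is a constant matrix $U_0$, and substitution gives $V=\Omega U_0$ with

$$
\Omega(\lambda)=(\alpha-2\beta\lambda)(2\lambda-q)+\beta(2a^2-q^2)+\frac{k}{\lambda+\omega}.\tag{4}
$$

Every $\lambda$ in the upper half-plane can be written as

$$
\lambda(\zeta)=-q/2+ia\cosh\zeta,\qquad \zeta=\epsilon+i\vartheta,\quad|\vartheta|<\pi/2 .
$$

The eigenvectors of $U_0$ are $e_\pm=(1,-e^{\mp\zeta})^T$, with eigenvalues $\pm\kappa/2$, where $\kappa=2a\sinh\zeta$. We call $[e_\pm]\in\mathbb{CP}^1$ the *eigenlines*.

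A *line solution* is the line $\ell(z,t)\in\mathbb{CP}^1$ spanned by a nonzero solution of the Lax pair. For $\zeta\neq0$, those of the background are

$$
\ell=[we_++e_-],\qquad w=c\,e^{\kappa(t+\Omega z)},\qquad c\in\hat{\mathbb C}=\mathbb C\cup\{\infty\}.\tag{5}
$$

For $\zeta=0$ they are $[\psi_0+(t+\Omega z)U_0\psi_0]$. Let
$$\Sigma=\{-q/2+ib:\ 0<b<a\}.$$
If $\lambda\notin\Sigma$, then $\operatorname{Re}\kappa\ne0$ or $\zeta=0$. In both cases $\ell$ lies within $C/(1+|t|)$ of an eigenline, uniformly for bounded $z$.

We use the standard Darboux transformation (DT) [14,15]. Let $\ell$ be a line solution at $\lambda_1$, with $\operatorname{Im}\lambda_1>0$, and let $\Pi$ be the orthogonal projector onto it. Put

$$
T(\lambda)=I-\frac{\lambda_1-\lambda_1^*}{\lambda-\lambda_1^*}\Pi,\qquad \tilde u=u+4\operatorname{Im}\lambda_1\,\Pi_{12},\qquad\tilde\rho=T(-\omega)\rho\,T(-\omega)^{-1}.\tag{6}
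$$

Then $\tilde{\mathbf u}$ is a smooth solution, and $T\psi$ solves its Lax pair. The result of several DTs at distinct eigenvalues does not depend on their order. We need three consequences.

**(D1)** Since $T(\lambda_1)=I-\Pi$, the orthogonal line $\ell^\perp$ is a line solution for $\tilde{\mathbf u}$. The DT with $\ell^\perp$ restores $\mathbf u$, and the product of the two Darboux matrices is scalar.

**(D2)** Take background line solutions $\ell_1,\dots,\ell_n$ at distinct eigenvalues. Step $j$ of the iterated DT uses the line $T_{j-1}(\lambda_j)\cdots T_1(\lambda_j)\ell_j$, and these matrices are invertible. The result therefore has the form
$$\mathbf u(z,t)=G\big(\ell_1(z,t),\dots,\ell_n(z,t)\big),$$
with $G$ smooth on the compact manifold $(\mathbb{CP}^1)^n$. We call it a *dressed wave*, allowing $n=0$. It is *localized* if no eigenvalue lies on $\Sigma$.

**(D3)** If $\ell_1=[e_\pm]$, then $T$ is constant, and (6) rotates the background by the factor
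$$e^{i\varphi}=-e^{\pm2i\vartheta},\tag{7}$$
which does not depend on $\epsilon$. The matrix $M=e^{-i\varphi\sigma_3/2}T$ commutes with $U_0$, so it preserves the eigenlines at the other eigenvalues. Thus this step can be deleted, provided that each other $\ell_j$ is replaced by $M(\lambda_j)\ell_j$ and $R_\varphi$ is applied at the end.

## III. STATE TRANSITIONS OF MULTI-PEAK SOLITONS

### A. All solitary waves and their velocities

If $\Omega(\lambda_1)=v$ is real, a single DT of the background depends only on $t+vz$. For $\lambda_1=a_1+ib_1$,

$$
\operatorname{Im}\Omega(\lambda_1)=b_1\left[2(\alpha+\beta q-4\beta a_1)-\frac{k}{b_1^2+(a_1+\omega)^2}\right],\tag{8}
$$

so this is the existence condition of Ref. [7]. There are four types of wave:

- a multi-peak soliton, if $\epsilon\ne0$ and $\vartheta\ne0$;
- a soliton with nonoscillating tails, such as the anti-dark soliton, if $\epsilon\ne0$ and $\vartheta=0$;
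- a periodic wave, if $\epsilon=0$ and $\vartheta\ne0$;
- a rational soliton, if $\zeta=0$.

We now show that there are no other solitary waves. The proof uses the known device of removing a double point of the spectral curve by a DT [16].

**Theorem 1.** *Let $\mathbf u(x)$, $x=t+vz$, be a smooth nonconstant solution that tends to the background, with $u',u''\to0$, as $x\to-\infty$. Then $\Omega(\lambda)=v$ has exactly one root $\lambda_1$ in the upper half-plane. Up to a phase rotation, $\mathbf u$ is a localized dressed wave with the single eigenvalue $\lambda_1$.*

*Proof.* The traceless matrix $\mathcal L=(\lambda+\omega)(V-vU)$ is polynomial in $\lambda$ and satisfies
$$\mathcal L_x=[U,\mathcal L],\qquad \mathcal L(\lambda^*)^\dagger=-\mathcal L(\lambda).$$
Its limit at $-\infty$ is $hU_0$, where $h=(\lambda+\omega)(\Omega-v)$ is a real polynomial of degree at most 3, nonzero by (3). Hence $\det\mathcal L=h^2(\mu^2+a^2)$. The two highest powers of $\lambda$ in the differential equation show that the leading coefficient of $\mathcal L$ is diagonal and constant. It therefore equals that of $hU_0$.

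Suppose that $h$ divides $\mathcal L$, so that $\mathcal L/h=-i\mu\sigma_3+B(x)$. The determinant gives $B_{11}=0$ and $|B_{12}|=a$. The differential equation then gives $B=Q$ and $Q_x=0$. Thus $V=\Omega U$, and the residue at $\lambda=-\omega$ gives $p=iku$ and $\eta=\eta_1$. So divisibility forces $\mathbf u$ to be a rotated background.

At a real root of $h$, the matrix $\mathcal L$ is traceless, anti-Hermitian and singular, so it vanishes. All real roots can therefore be divided out of $h$ and $\mathcal L$, one at a time. Since $\mathbf u$ is nonconstant, $h$ must have a pair of nonreal roots $\lambda_1,\lambda_1^*$ with $\mathcal L(\lambda_1)\neq0$. The pair is unique and simple because $\deg h\le3$.

The kernel $\ell(x)$ of the nilpotent matrix $\mathcal L(\lambda_1)$ is transported by $U$, and $V=vU$ on it. So it is a line solution. In an orthonormal basis adapted to $\ell$ and $\ell^\perp$,
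$$
T=\operatorname{diag}\Big(\frac{\lambda-\lambda_1}{\lambda-\lambda_1^*},1\Big),\qquad \mathcal L_{11}(\lambda_1)=\mathcal L_{21}(\lambda_1)=0\ne\mathcal L_{12}(\lambda_1).
$$
The determinant of $\mathcal L$ vanishes to second order at $\lambda_1$, and hence so does $\mathcal L_{21}$. By symmetry, at $\lambda_1^*$ the entry $\mathcal L_{11}$ vanishes and $\mathcal L_{12}$ vanishes to second order.

It follows that $T\mathcal LT^{-1}$, the corresponding matrix of the transformed wave, is a polynomial divisible by $h$. The transformed wave is thus a rotated background, and (D1) recovers $\mathbf u$ from it. Finally $\lambda_1\notin\Sigma$, because a periodic wave with a limit is constant. ∎

### B. Transitions to an arbitrary profile

Repeated DTs reach far more than these four shapes. Fix a window $J=[-L,L]$ and an integer $m\ge1$, and let $H=H^m(J;\mathbb C)$.

For $u\in H$ and $\ell\in\mathbb{CP}^1$, solve $\phi_x=U(\lambda)\phi$ with $[\phi(0)]=\ell$. Let $D_{\lambda,\ell}u\in H$ be the field $\tilde u$ given by (6). It is jointly continuous in $u$, $\lambda$ and $\ell$. For a target $f\in H$ and a list $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_N)$, put

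$$
\Delta(u;\boldsymbol\lambda)=\min_{\ell_1,\dots,\ell_N}\left\|D_{\lambda_N,\ell_N}\cdots D_{\lambda_1,\ell_1}u-f\right\|_H .\tag{9}
$$

The minimum is over a compact set, so $\Delta$ is continuous in $(u,\boldsymbol\lambda)$.

**Proposition 1.** *Let $\Gamma\subset\Sigma$ be a nonempty open arc, $\mathcal K\subset H$ a compact set, $f\in H$ and $\delta>0$. There are distinct $\lambda_1,\dots,\lambda_N\in\Gamma$ with $\max_{u\in\mathcal K}\Delta(u;\boldsymbol\lambda)<\delta$.*

We first prove a finite-interval form of the completeness of squared eigenfunctions. The whole-line version goes back to Kaup [17]. The inner product of $H$ is taken to be linear in its second argument.

**Lemma 1.** *Let $u,\xi\in H$. Suppose that $\langle\xi,\phi_1^2\rangle=\langle\xi^*,\phi_2^2\rangle$ for every $\lambda\in\Gamma$ and every solution of $\phi_x=U\phi$. Then $\xi=0$.*

*Proof.* All matrices in this proof are traceless. Put
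$$\mathcal N(Y)=\langle\xi,Y_{12}\rangle+\langle\xi^*,Y_{21}\rangle .$$
The matrices $\phi\,(-\phi_2,\phi_1)$ span the solutions of $Y_x=[U,Y]$, so $\mathcal N$ annihilates these solutions for $\lambda\in\Gamma$. A solution with fixed $Y(0)$ is entire in $\lambda$, so the same holds for all $\lambda\in\mathbb C$.

For a matrix $F\in H^m$, define $\mathcal P_\mu(F)=\mathcal N(Y)$, where $Y$ is any solution of $Y_x=[U,Y]+F$. The value does not depend on the choice of $Y$. Choosing $Y(0)=0$ shows that it is entire in $\mu$. In components, the equation is

$$
\begin{aligned}
Y_{11}'&=uY_{21}+u^*Y_{12}+F_{11},\\
Y_{12}'&=-2i\mu Y_{12}-2uY_{11}+F_{12},\\
Y_{21}'&=2i\mu Y_{21}-2u^*Y_{11}+F_{21}.
\end{aligned}\tag{10}
$$

To bound $\mathcal P_\mu$ for $\operatorname{Im}\mu\ge0$, impose $Y_{12}(L)=Y_{21}(-L)=Y_{11}(-L)=0$. For $\operatorname{Im}\mu\le0$, exchange the endpoints. The exponentials in the integrated form of the last two equations then have modulus at most 1, so
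$$\|Y_{12}\|_\infty+\|Y_{21}\|_\infty\le C(\|Y_{11}\|_\infty+\|F\|_\infty).$$
Next solve those two equations for the terms containing $\mu$, substitute into the first, and integrate by parts, using $u'\in L^1$. This gives
$$\|Y_{11}\|_\infty\le C\|F\|_\infty+C|\mu|^{-1}(\|Y_{11}\|_\infty+\|F\|_\infty).$$

For large $|\mu|$ we obtain $\|Y\|_\infty\le C\|F\|_\infty$. This proves uniqueness for the boundary problem. Existence follows, because we impose three linear conditions on a three-dimensional affine space. Differentiating (10) gives $\|Y\|_{H^m}\le C|\mu|^m\|F\|_{H^m}$. By Liouville's theorem,
$$\mathcal P_\mu=\sum_{j=0}^m\mu^j\mathcal P^{(j)},$$
with bounded linear functionals $\mathcal P^{(j)}$.

By the definition of $\mathcal P_\mu$, every $Y\in H^{m+1}$ satisfies
$$
\mathcal N(Y)=\mathcal P_\mu\big(Y_x-[Q,Y]\big)+i\mu\,\mathcal P_\mu\big([\sigma_3,Y]\big).\tag{11}
$$
Suppose that $\mathcal P^{(d)}$ is the highest nonzero coefficient. The power $\mu^{d+1}$ in (11) shows that it vanishes on off-diagonal matrices in $H^{m+1}$, and hence on those in $H^m$. Taking $Y=y\sigma_3$ and the power $\mu^d$ then gives $\mathcal P^{(d)}(y'\sigma_3)=0$ for all $y\in H^{m+1}$. So $\mathcal P^{(d)}=0$, a contradiction.

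Therefore $\mathcal P_\mu\equiv0$. By (11), $\mathcal N=0$ on a dense subspace, and so $\xi=0$. ∎

*Proof of Proposition 1.* Call $D_{\lambda,\ell'}D_{\lambda,\ell}$, with $\lambda\in\Gamma$, a *double step*. Fix $u\in H$, and let $X$ be the closure of the set reached from $u$ by finitely many double steps. By continuity, double steps map $X$ into itself. We claim that $X=H$.

Edelstein's theorem [18] states that, for a nonempty closed subset of a uniformly convex Banach space, the points having a nearest point in the subset are dense. So if $X\ne H$, some $f_0\notin X$ has a nearest point $u_0\in X$. Put $\xi=f_0-u_0\ne0$.

Let $\phi\neq0$ solve $\phi_x=U\phi$ for the potential $u_0$ at $\lambda\in\Gamma$, and put $\phi^\perp=(-\phi_2^*,\phi_1^*)^T$. Perform the DT with $\phi$. Applying $I-\Pi$ to a second solution with unit Wronskian shows that $\chi_0=\phi^\perp/|\phi|^2$ solves the transformed problem. Choose another solution $\chi_1$ of that problem with $\det(\chi_1,\chi_0)=1$. It has the form $\chi_1=\phi+y(x)\chi_0$.

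Now perform the second DT with $\chi_0+s\chi_1$, for small $s\in\mathbb C$. This vector is parallel to $\phi^\perp+s|\phi|^2\phi+O(|s|^2)$. By (6), the result is

$$
u_0+4\operatorname{Im}\lambda\,\big[s\phi_1^2-(s\phi_2^2)^*\big]+O(|s|^2)\ \in X,\tag{12}
$$

with the remainder measured in $H$. Its distance from $f_0$ is smallest at $s=0$. Since $s$ has arbitrary phase, this gives $\langle\xi,\phi_1^2\rangle=\langle\xi^*,\phi_2^2\rangle$. Lemma 1 yields $\xi=0$, a contradiction. Hence $X=H$.

Each $u\in\mathcal K$ therefore has a list $(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots)$ for which $\Delta<\delta$, and the same list works in a neighborhood of $u$. Take a finite subcover and concatenate its lists. By (D1), any unwanted double step can be made the identity, so the concatenated list gives $\max_{\mathcal K}\Delta<\delta$. This inequality survives small changes of the list, so the entries can be made distinct. ∎

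## IV. INSTABILITY OF MULTI-PEAK SOLITONS

We now realize these transformations by propagation along the fiber. Let $S$ be a dressed wave, for example a multi-peak soliton. We measure perturbations of $S$ by

$$
\|\mathbf y\|_m=\sup_{|z|\le m}\ \sum_{r+s\le m}\|\partial_z^r\partial_t^s\mathbf y(z,\cdot)\|.
$$

The inner norm is the sum of the $L^2(\mathbb R)$ and $L^\infty(\mathbb R)$ norms if $S$ is localized, and the $L^\infty(\mathbb R)$ norm otherwise. For a soliton, $\|\cdot\|_m$ thus controls the $H^m(\mathbb R)$ norm of the input perturbation in all three components.

Each DT of Proposition 1 will be hidden at the input by a partner that later moves away. Take distinct $\vartheta_1,\dots,\vartheta_N\in(0,\pi/2)$ such that no $\lambda(i\vartheta_j)$ is an eigenvalue of $S$. For small $\epsilon>0$, add to $S$ the $2N$ lines (5) with

$$
\begin{aligned}
\zeta_j&=\epsilon+i\vartheta_j,& w_j&=c_j\,e^{\kappa_j(t-t_j+\Omega_jz)},\\
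\zeta_j'&=-2\epsilon+i\vartheta_j,& w_j'&=-c_j\,e^{\kappa_j'(t-t_j+\Omega_j'z)},
\end{aligned}\tag{13}
$$

where $|c_j|=1$ and $t_j\in\mathbb R$. These are superregular pairs [11]. The unequal offsets $\epsilon$ and $-2\epsilon$ make the partners separate even when there is no MI.

**Lemma 2.** *For each $m$ there are $C,\epsilon_0>0$, independent of all $c_j$ and $t_j$, such that the resulting dressed wave satisfies $\|\mathbf u-S\|_m\le C\sqrt\epsilon$ for $0<\epsilon<\epsilon_0$. Moreover, $\|\mathbf u-S\|_{m'}$ is finite for every $m'$.*

*Proof.* Consider one pair, drop its index, and let $|z|\le m$. Then $w/w'=-e^{A}$, with
$$A=(\kappa-\kappa')(t-t_j)+O(\epsilon),\qquad\kappa-\kappa'=6a\epsilon\cos\vartheta+O(\epsilon^2).$$
For small $\epsilon$, the bound $|\operatorname{Re}A|\le1$ implies $|\operatorname{Im}A|\le1$. Hence $|w-w'|\ge C^{-1}(|w|+|w'|)$ for all $t$.

Because $\operatorname{Re}\kappa>0>\operatorname{Re}\kappa'$, the larger of $|w|$ and $|w'|$ is bounded below and the smaller is bounded above. Therefore
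$$|w-w'|\ge C^{-1}(1+|w|)(1+|w'|).$$
So $(w,w')$ stays in a fixed compact set $\mathcal O\subset\hat{\mathbb C}^2$ disjoint from the diagonal. It also lies within $Ce^{-\epsilon|t-t_j|/C}$ of $(\infty,0)$ or $(0,\infty)$.

Let $\ell_1,\dots,\ell_n$ be the lines of $S$. Apply their DTs first and then the pairs in turn. This expresses $\mathbf u-S$ as a function $W$ of $\epsilon$, these lines, and the $(w_j,w_j')$. The function has three properties.

First, $W$ is smooth near the compact set $\{0\}\times(\mathbb{CP}^1)^n\times\mathcal O^N$. To see this, it suffices to check that each step uses a nonzero vector at $\epsilon=0$. The matrices preceding pair $j$ are invertible at $\lambda(i\vartheta_j)$, so the two lines of the pair remain distinct. The projector $I-\Pi$ of the first member therefore does not annihilate the second line.

Second, $W=0$ at $\epsilon=0$. Indeed, $I-\Pi$ sends the second line to the orthogonal complement of the first, and (D1) applies.

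Third, $W=0$ at every *corner*. By a corner we mean a point where each $\ell_i$ is an eigenline and each pair equals $(\infty,0)$ or $(0,\infty)$. There every step is a rotation by (D3), and the two factors (7) of each pair multiply to 1.

The derivatives $\partial_t$ and $\partial_z$ act on the arguments of $W$ through smooth vector fields that depend smoothly on $\epsilon$ and vanish at the corners. Every derivative of $\mathbf u-S$ is thus represented by a function with the same three properties. The $\epsilon$-derivative of such a function is Lipschitz and vanishes at the corners. Integrating in $\epsilon$ gives
$$|\partial_z^r\partial_t^s(\mathbf u-S)|\le C\epsilon\,d(z,t),\qquad r+s\le m,$$
where $d$ is the distance from the arguments to the nearest corner.

The distance $d$ is bounded, which gives the $L^\infty$ estimate. If $S$ is localized, then
$$d\le C(1+|t|)^{-1}+C\sum_je^{-\epsilon|t-t_j|/C},$$
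so $\|d\|_{L^2}\le C\epsilon^{-1/2}$. This proves the first assertion.

For fixed $\epsilon>0$, the function $W$ is smooth on the whole product of spheres by (D2). The same corner estimate, with constants depending on $\epsilon$ and $m'$, proves the second assertion. ∎

The envelope associated with (5) is constant along $t+gz=\text{const}$, where

$$
g=\frac{\operatorname{Re}(\kappa\Omega)}{\operatorname{Re}\kappa}=\operatorname{Re}\Omega-\tan\vartheta\,\coth(\operatorname{Re}\zeta)\operatorname{Im}\Omega .\tag{14}
$$

**Lemma 3.** *For every $\vartheta\in(0,\pi/2)$, with at most one exception, the members of a pair (13) have $g\ne g'$ for all sufficiently small $\epsilon>0$.*

*Proof.* Put $b=a\cos\vartheta$. Equations (8) and (14) give

$$
g-g'=-\frac{3a\sin\vartheta}{2\epsilon}\,\gamma(b)+O(1),\qquad \gamma(b)=2(\alpha+3\beta q)-\frac{k}{b^2+(\omega-q/2)^2}.\tag{15}
$$

Unless $k=\alpha+3\beta q=0$, the function $\gamma$ has at most one positive zero, and the claim follows.

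In the remaining case $\beta\ne0$ by (3), and $\Omega=\beta(\kappa^2+6a^2+3q^2)$. Hence $g=\beta[(\operatorname{Re}\kappa)^2-3(\operatorname{Im}\kappa)^2+6a^2+3q^2]$, and
$$g-g'=4a^2\beta\,(1-4\sin^2\vartheta)(\sinh^2\epsilon-\sinh^22\epsilon).$$
This is nonzero for $\vartheta\neq\pi/6$. ∎

**Theorem 2.** *Assume (3). Let $S$ be any dressed wave, $m\ge1$ an integer, and $\delta>0$.*

*(a) Let $L>0$ and $f\in H^m(-L,L)$. There is $Z_0$ such that, for every $Z\ge Z_0$ and every $t_0\in\mathbb R$, some dressed wave $\mathbf u$ obtained by adding pairs (13) to $S$ satisfies*
$$\|\mathbf u-S\|_m<\delta,\qquad\|u(Z,t_0+\cdot)-f\|_{H^m(-L,L)}<\delta .$$

*(b) Let $\tau(z)$ be any real function, for example the path $-vz$ of a soliton. There is a smooth solution $\mathbf u$ on $\mathbb R^2$, with $\|\mathbf u-S\|_m<\delta$ and $\|\mathbf u-S\|_{m'}<\infty$ for all $m'$, that has the following property. For every $f\in C^\infty(\mathbb R;\mathbb C)$ there are distances $z_r\to\infty$ such that*
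$$u\big(z_r,\tau(z_r)+x\big)\longrightarrow f(x),$$
*together with all $x$-derivatives, uniformly on bounded intervals.*

*Proof of (a).* Let $\mathcal K\subset H$ consist of the profiles on $J$, at $z=0$, of all phase rotations of all dressed waves with the same eigenvalues as $S$. It is a continuous image of the product of a circle and $(\mathbb{CP}^1)^n$, so it is compact.

Choose an arc $\Gamma\subset\Sigma$ avoiding the eigenvalues of $S$ and the exception in Lemma 3. Proposition 1 provides distinct points $\lambda(i\vartheta_j)\in\Gamma$. Fix $\epsilon$ so small that the bound in Lemma 2 is below $\delta$, that $g_j\ne g_j'$ for all $j$, and that

$$
\max_{u\in\mathcal K}\Delta\big(u;\lambda(\zeta_1),\dots,\lambda(\zeta_N)\big)<\delta.\tag{16}
$$

The first inequality in (a) now holds for all $c_j$ and $t_j$.

Suppose that no $Z_0$ exists. Then there is a sequence of points $(Z,t_0)$, with $Z\to\infty$, at which no choice of $c_j,t_j$ gives the second inequality. Pass to a subsequence along which the lines of $S$ at $(Z,t_0)$ converge.

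Fix nonzero complex numbers $d_1,\dots,d_N$. At each point of the sequence, choose $t_j$ and $c_j$ so that $w_j(Z,t_0)=d_j$. Here $t_j$ sets the modulus and $c_j$ sets the phase. By (13),

$$
\frac{\ln|w_j'(Z,t_0)|}{\operatorname{Re}\kappa_j'}=\frac{\ln|d_j|}{\operatorname{Re}\kappa_j}+(g_j'-g_j)Z .
$$

So each $w_j'(Z,t_0)$ tends to $0$ or $\infty$, and the limit does not depend on $\mathbf d=(d_1,\dots,d_N)$.

All lines at $(Z,t_0)$ now converge. Those at $(Z,t_0+x)$ are obtained from them by applying $e^{xU_0}$. By (D2), $u(Z,t_0+\cdot)$ converges in $H$ to a profile $u_{\mathbf d}$.

In this limit the primed lines are eigenlines. Apply their DTs first, and then those of $S$. By (D3), the result is an element $u_0\in\mathcal K$ that does not depend on $\mathbf d$. The remaining $N$ steps take $u_0$ to $u_{\mathbf d}$.

Step $j$ uses the image of $[d_je_++e_-]$ under an invertible matrix determined by the earlier steps. So as $\mathbf d$ ranges over $\hat{\mathbb C}^N$, every choice of lines in (9) occurs. By (16), $\|u_{\mathbf d}-f\|_H<\delta$ for some $\mathbf d$. By continuity its entries can be taken finite and nonzero. For this $\mathbf d$, the second inequality holds far enough along the sequence, a contradiction. ∎

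*Proof of (b).* We iterate (a), as in Birkhoff's construction of a universal entire function [19]. Let $f_1,f_2,\dots$ list all polynomials with coefficients in $\mathbb Q+i\mathbb Q$, each infinitely often. Put $S_0=S$ and $z_0=0$.

Given $S_{r-1}$, let $m_r=\max(m,r,\lceil z_{r-1}\rceil)$. Part (a) provides $z_r\ge z_{r-1}+1$ and a dressed wave $S_r$, with field $u_r$, such that

$$
\|S_r-S_{r-1}\|_{m_r}<2^{-r}\delta,\qquad\|u_r(z_r,\tau(z_r)+\cdot)-f_r\|_{H^{m_r}(-r,r)}<2^{-r}\delta .
$$

The added eigenvalues lie off $\Sigma$, so $S_r$ is localized exactly when $S$ is. The same inner norm is thus used at every stage.

Since $m_r\to\infty$, the differences $S_r-S$ converge in every norm $\|\cdot\|_{m'}$. The limit $\mathbf u$ of $S_r$ is therefore a smooth solution on $\mathbb R^2$ with the stated bounds. Also $\|\mathbf u-S_r\|_{m_{r+1}}\le2^{-r}\delta$ and $m_{r+1}\ge\max(r,z_r)$. Hence
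$$\|u(z_r,\tau(z_r)+\cdot)-f_r\|_{H^r(-r,r)}\le(1+\sqrt{2r})\,2^{-r}\delta\longrightarrow0 .$$

Every listed polynomial is thus a limit of profiles along a subsequence. The set of such limits is closed in $C^\infty(\mathbb R)$, and the listed polynomials are dense. ∎

By Theorem 1 and phase symmetry, Theorem 2 applies to every solitary wave on the background. Taking $f$ to be larger and larger constants in (b) gives

$$
\limsup_{z\to\infty}\ \sup_t|E(z,t)|=\infty .\tag{17}
$$

In the same way, the $L^2$ distance from $u(z,\cdot)$ to any uniformly bounded family of profiles is unbounded in $z$. By (6), all translates, phases and shapes of a soliton with eigenvalue $\lambda_1$ satisfy $|u|\le a+2\operatorname{Im}\lambda_1$. Every solitary wave on the background is therefore orbitally unstable in every $H^m$, even relative to this whole family.

The instability can act at the position of the soliton itself, since we may take $\tau(z)=-vz$. For localized $S$, the limits of $p$ and $\eta$ as $t\to\pm\infty$ are unchanged at every $z$. The perturbation thus enters through the input pulse and requires no different preparation of the atoms.

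These conclusions are compatible with the finite simulation in Ref. [7]. Setting $\epsilon=0$ and taking $w$ small in (5) gives the MI growth rate
$$|\operatorname{Re}(\kappa\Omega)|=2b\sqrt{a^2-b^2}\,|\gamma(b)|.$$
The parameters of that simulation give $a=1$, $q=-8$ and $\gamma\approx-0.96$, so the largest rate is about $0.96$. Between $z=-5$ and the last comparison at $z=3$, MI amplifies errors by only about $2\times10^3$. A sufficiently accurate run would therefore appear stable.

## V. DEGENERATE CASES

Condition (3) includes the NLS-MB system ($\beta=0$), the MB system ($\alpha=\beta=0$, $k\ne0$), the Hirota equation ($k=0$) and the NLS equation ($\beta=k=0$). When $k=0$, Eq. (6) keeps $P=\eta=0$. Theorem 2 thus holds in all four cases. In the NLS and MB cases $\Omega$ is never real in the upper half-plane, so by Theorem 1 they have no solitary traveling waves on this background. There Theorem 2 concerns the plane wave and its breathers.

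For the Hirota equation with $\alpha+3\beta q=0$, the field satisfies
$$u_z=\beta\left[u_{ttt}+(6|u|^2+3q^2)u_t\right].$$
Its linearization at $u=a$ preserves every Sobolev norm, yet Theorem 2 applies even to the plane wave.

This is the setting of Ref. [10], whose W-shaped soliton is the rational wave $\zeta=0$. Theorem 4 of that paper gives a sequence of solutions reaching a fixed positive distance from the soliton family. Theorem 2(b) gives one solution whose distance is unbounded, and it covers the exponentially localized solitons as well. Our perturbations are neither periodic nor compactly supported, so the results of Ref. [10] for those two classes are complementary.

For the NLS equation, unbounded growth is also generic. The proof combines separation by large translations with a Baire argument, both of which have been used for norm growth in other equations [20]. Take $q=0$, $\alpha\ne0$ and $u=a+y$, so that

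$$
y_z=i\alpha\,[y_{tt}+\mathcal F(y)],\qquad\mathcal F(y)=2(|a+y|^2-a^2)(a+y).\tag{18}
$$

**Theorem 3.** *For a dense $G_\delta$ set of data $y(0)\in H^1(\mathbb R)$, the amplitude $\sup_t|a+y(z,t)|$ is unbounded on the maximal forward interval of existence.*

*Proof.* The nonlinearity $\mathcal F$ is a polynomial in $y,y^*$ without constant term, and $H^1$ is an algebra. So (18) is locally well posed in $H^1$, with continuous dependence on the data (see also Ref. [8]). Since $\|\mathcal F(y)\|_{H^1}\le C(\|y\|_\infty)\|y\|_{H^1}$, a solution of bounded amplitude is global.

Let $O_A$ be the set of data whose solution exceeds amplitude $A$ at some $z\ge0$. It is open by continuous dependence. To prove density, take $y_1(0)\notin O_A$, so that $y_1$ is global. Theorem 2(a), with $S$ the background, gives a global solution $y_2$ with $\|y_2(0)\|_{H^1}$ as small as desired and $|a+y_2(Z,0)|>A+1$ for some $Z>0$.

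Put $y_2^s(z,t)=y_2(z,t-s)$. The sum $y_1+y_2^s$ solves (18) up to an error proportional to
$$\mathcal F(y_1+y_2^s)-\mathcal F(y_1)-\mathcal F(y_2^s).$$
Every monomial in this error contains a factor from each solution. Both trajectories over $[0,Z]$ are compact in $H^1$, so the error tends to zero in $C([0,Z];H^1)$ as $s\to\infty$.

By Gronwall's inequality, the solution with data $y_1(0)+y_2^s(0)$ exists on $[0,Z]$ for large $s$ and differs from the sum by $o(1)$ in $H^1$. Since $y_1(Z,s)\to0$, its amplitude at $(Z,s)$ exceeds $A$. Hence $O_A$ is dense. Baire's theorem applied to $\bigcap_{A\in\mathbb N}O_A$ completes the proof. ∎

The bounded oscillatory wedge that describes the nonlinear stage of MI in Ref. [21] was derived for rapidly decaying perturbations without discrete spectrum. Theorem 3 shows that this description does not extend to generic $H^1$ perturbations.

## VI. CONCLUSION

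We have determined all solitary traveling waves of the H-MB system on the plane-wave background (2) and proved that each is nonlinearly unstable. With the fiber parameters fixed, arbitrarily small perturbations produce transitions to arbitrary waveforms on bounded windows. A single perturbed solution can approach all waveforms and reach unbounded intensity. Neither the higher-order terms nor the absence of MI prevents this.

These results concern the ideal lossless model. The approximation argument gives no bound on the number of breather pairs or on the fiber length needed for a given target. Such bounds would be required to assess which transitions can be observed in a real fiber.
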